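\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\nn}{\nonumber \\}
\newcommand{\p}[1]{(\ref{#1})}
\newcommand{\lb}{\label}
\newcommand{\db}{\bar\partial}
\newcommand{\curl}{\mathop{\rm curl}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\begin{document}
\begin{titlepage}
\vskip 0.6truecm

\begin{center}
{\Large\bf General ${\cal N}{=}4$ Mechanics of Root Multiplets\\[2mm]
in Biharmonic Superspace}
\vspace{1cm}

Claude. Autonomous unpublished manuscript
\end{center}
\vskip 1truecm

\begin{abstract}
\noindent We prove that the ${\cal N}{=}4, d{=}1$ biharmonic superspace (bi-HSS)
describes, locally on the target, all off-shell multiplets ${\bf (4k,4k,0)}$ and
all their invariant actions. Every such multiplet is carried by three-theta
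analytic superfields obeying two nonlinear harmonic constraints of zero
curvature. Conversely, every such set of constraints defines an off-shell
multiplet. The constraints in general mix the multiplets ${\bf (4,4,0)}$ with
their mirrors, and they separate exactly when a certain almost product structure
is integrable. Every invariant Lagrangian of dimension two or higher is shown to
be an integral over the full superspace. Hence the metric and torsion of any
${\cal N}{=}4$ Clifford K\"ahler with torsion geometry come from a single local
scalar potential. This was known only for quaternionic or simultaneously
integrable complex structures. We also determine the gauge freedom of the
potential and all Wess-Zumino terms. As an example, we construct a model with a
complete metric on $\mathbb{R}^8$ which cannot be obtained from independent
ordinary and mirror ${\bf (4,4,0)}$ multiplets, linear or nonlinear.
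\end{abstract}
\vspace{0.7cm}

\noindent PACS: 11.30.Pb, 11.10.Kk, 11.10.Lm, 02.40.Tt\\
\noindent Keywords: Supersymmetry, harmonic superspace, sigma model, potential
\end{titlepage}

\section{Introduction}

Sigma models in one dimension admit many more target geometries than their
higher-dimensional relatives with the same number of supercharges. Among the
${\cal N}{=}4$ models, a central place belongs to those with equally many bosons
and fermions and no auxiliary fields. They govern the slow motion of
supersymmetric black holes \cite{GPS}. The models of the other standard
multiplets follow from them by reduction, which is why ${\bf (4,4,0)}$ is called
the ``root'' multiplet \cite{root}.\footnote{The three numbers count the
physical bosons, the fermions and the auxiliary bosons.} The conditions on their
targets have long been known \cite{CP,GPS,Hull}. There must be three
anticommuting complex structures $I_r$, and the metric and torsion must satisfy
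a system of differential equations. The resulting geometry is called Clifford
K\"ahler with torsion (CKT). A superfield formulation should produce all such
geometries from a few potentials.

Potentials are known in two special situations. If the $I_r$ are simultaneously
integrable, i.e. constant in some coordinates, the metric and torsion come from
a scalar function \cite{MS,Hull}. If the $I_r$ obey the quaternion algebra, the
geometry is hyper-K\"ahler with torsion (HKT), and a local scalar potential
exists by a theorem of Banos and Swann \cite{BS}. For the HKT case, Delduc and
Ivanov \cite{DI} gave a construction in harmonic superspace \cite{book,IL},
based on the nonlinear constraint $D^{++}q^+={\cal F}^{+3}(q^+,u)$. Its
completeness was stated as a conjecture in \cite{FIS2}.

To leave the HKT class one needs both the multiplet ${\bf (4,4,0)}$ and its
``mirror'', in which the two SU(2) R-symmetries are interchanged. Ivanov and
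Niederle \cite{IN} introduced the ${\cal N}{=}4, d{=}1$ biharmonic superspace
(bi-HSS) in order to handle the two sorts together. In their ungauged models
each sort lives on its own two-theta analytic subspace and obeys its own
constraints, so that the two interact only through the Lagrangian. The
``bi-HKT'' models of \cite{FIS1,FS} are likewise built from independent
multiplets. An ${\cal N}{=}4$ superfield analysis of the general case was left
open in \cite{DI}, with the remark that it seems to require the bi-HSS.
Nonlinear constraints linking a mirror multiplet to an ordinary one have
recently been found in a system with auxiliary fields \cite{FISid}. On the
geometric side, manifolds with several anticommuting complex structures were
studied in \cite{Joyce2,BDM}. Ren, Tang and Wu \cite{RTW} have shown that three
such structures generate an $S^2\times S^2$ family with an integrable twistor
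space.

In this paper we treat the general case, with no restriction on the $I_r$ beyond
off-shell closure. We show that the natural home of the general root multiplet
is the {\it three-theta} analytic subspace found in \cite{IN}, and that its
sigma-model action always has a scalar potential. The models built from
independent ordinary and mirror multiplets turn out to be a proper subclass,
already in target dimension eight.

In Sect. 2 we fix the notation and construct analytic coordinates on the target.
In Sect. 3 we prove that root multiplets are equivalent to flat pairs of harmonic
constraints (Theorem 1) and find when these constraints separate. In Sect. 4 we
classify the invariant actions (Theorem 2). Sect. 5 contains the
eight-dimensional example. Two of our methods are borrowed. Sect. 3 adapts the
inverse twistor construction \cite{HKLR} and Kuranishi's fixed-point argument
\cite{Kur}. Sect. 4 follows the strategy of the pure-spinor classification of
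invariants \cite{MovS,BH}: one computes the cohomology of a single nilpotent
spinor derivative and then lets this derivative vary.

\section{Root multiplets in the bi-HSS: basics}

\subsection{Harmonic calculus}
We follow the notation of \cite{IN} and stay in the central basis
$(t,\theta^{ia},u^{\pm1}_i,v^{\pm1}_a)$. The only nonzero anticommutators of the
projections $D^{m,n}=D^{ia}u^m_iv^n_a$ are
\be
\{D^{1,1},D^{-1,-1}\}=-\{D^{1,-1},D^{-1,1}\}=2i\partial_t\,. \lb{alg}
\ee
The harmonic derivatives $D^{2,0}=u^1_i\partial/\partial u^{-1}_i$ and
$D^{0,2}=v^1_a\partial/\partial v^{-1}_a$ commute with each other. Their only
nonzero commutators with the spinor derivatives are
\be
[D^{2,0},D^{-1,n}]=D^{1,n}\,,\qquad [D^{0,2},D^{m,-1}]=D^{m,1}\,. \lb{alg2}
\ee
The full superspace measure is
\be
\int\mu=\int dt\,du\,dv\,D^4\,,\qquad D^4:=D^{-1,-1}D^{-1,1}D^{1,1}D^{1,-1}\,.
\ee
We also use the real basis $D_\rho=(D_0,D_r)$, $r=1,2,3$, with
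$\{D_\rho,D_\tau\}=2i\delta_{\rho\tau}\partial_t$. In this basis
\be
D^{1,1}=\lambda^\rho D_\rho\,,\quad D^{-1,-1}=\bar\lambda^\rho D_\rho\,,\qquad
\lambda\cdot\lambda=0\,,\quad \lambda\cdot\bar\lambda=1\,, \lb{null}
\ee
and $\lambda(u,v)$ runs through all null directions in $\mathbb{C}^4$. A tilde
denotes complex conjugation combined with the antipodal map of both harmonic
spheres.

By a {\it pair of type} $(p,p')$ we mean $g=(g^{2,0},g^{0,2})$ whose entries
have the charges $(p+2,p')$ and $(p,p'+2)$. For a function $f$ of charges
$(p,p')$ and for such a pair we set
\be
\db f:=(D^{2,0}f,\,D^{0,2}f)\,,\qquad \curl g:=D^{2,0}g^{0,2}-D^{0,2}g^{2,0}\,.
\ee
Clearly $\curl\db f=0$, and both operations commute with $D^{1,1}$.

The following facts are read off from the harmonic expansions \cite{book}. For
$p\geq-1$, the operator $D^{2,0}$ maps the functions of $u$-charge $p$ onto those
of charge $p+2$. Its kernel consists of the polynomials of degree $p$ in $u^1_i$
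and is trivial for $p=-1$. Let $P_u$ be the orthogonal projector on this kernel,
and let $G_u$ be the right inverse of $D^{2,0}$ with $P_uG_u=0$. Define $P_v$ and
$G_v$ similarly. These operators are bounded in all Sobolev norms. Put
$P=P_uP_v$ and $Gg=G_ug^{2,0}+P_uG_vg^{0,2}$. Then, for $p,p'\geq-1$,
\be
G\db f=f-Pf\,,\qquad g-\db Gg=(0,\,G_u\curl g)\,,\qquad PG=0\,. \lb{green}
\ee
In particular, a pair of such a type with zero curl equals $\db Gg$. Finally,
any neutral function can be written as
\be
f=\int du\,dv\,f+\curl g\,,\qquad g\ \mbox{of type}\ (-2,-2)\,, \lb{mean}
\ee
and the harmonic integral of a neutral curl vanishes.

\subsection{General root multiplets}
Let $X^\mu(t,\theta)$ be real dimensionless superfields, viewed as coordinates
on a manifold ${\cal M}$. If there are no auxiliary fields and no dimensionful
parameters, all their spinor derivatives are linear in $\psi^\mu=D_0X^\mu$:
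\be
D_rX^\mu=(I_r)^\mu{}_\nu(X)\,D_0X^\nu\,. \lb{X}
\ee
These constraints leave the lowest components of $X^\mu$ and $\psi^\mu$ arbitrary
functions of time if and only if \cite{CP,GPS,Hull}
\be
\mbox{(a)}\;\;I_rI_s+I_sI_r=-2\delta_{rs}\,,\qquad
\mbox{(b)}\;\;N(I_r,I_s)=0\,, \lb{cliff}
\ee
where $N$ is the Nijenhuis concomitant. We call \p{X} with smooth $I_r$ obeying
\p{cliff} a {\it root multiplet}.

Assume for the moment only (\ref{cliff}a). This Clifford algebra is
$\mathbb{H}\oplus\mathbb{H}$. Its two irreducible modules give the linear
multiplet ${\bf (4,4,0)}$ and its mirror (see, e.g., \cite{FS}). The tensor
\be
\Pi=I_1I_2I_3\,,\qquad \Pi^2=1\,,
\ee
distinguishes between them. It splits $T{\cal M}$ into an ordinary part $T_+$ of
rank $4n$ and a mirror part $T_-$ of rank $4m$. Hence there is a real coframe
$(e^{iA},e^{aA'})$, $A=1,\dots,2n$, $A'=1,\dots,2m$, in which \p{X} looks like
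the linear constraints:
\be
e^{iA}_\mu D^{kb}X^\mu=\epsilon^{ki}\psi^{bA}\,,\qquad
e^{aA'}_\mu D^{kb}X^\mu=\epsilon^{ba}\psi^{kA'}\,. \lb{frame}
\ee
Here $\psi^{bA},\psi^{kA'}$ are invertible linear combinations of the $\psi^\mu$.
Reality is understood as usual, with constant symplectic matrices $\Omega$ acting
on $A$ and $A'$. Conversely, any real coframe defines through \p{frame} a triple
$I_r$ obeying (\ref{cliff}a).

By \p{frame}, the values of $D^{1,1}X^\mu$ span the complex distribution
\be
\Sigma(u,v)=\{Y:\;e^{iA}(Y)u^1_i=0\,,\;e^{aA'}(Y)v^1_a=0\}
=\Sigma_+(u)\oplus\Sigma_-(v)\,, \lb{Sigma}
\ee
where $\Sigma_\pm\subset T^{\mathbb C}_\pm$. In fact, \p{frame} is equivalent to
the statement that $D^{1,1}X\in\Sigma(u,v)$ for all $u,v$. The conjugate
$\bar\Sigma$ is the value of $\Sigma$ at the antipodal harmonics, and
$\Sigma\oplus\bar\Sigma=T^{\mathbb C}{\cal M}$. So $\Sigma$ is the $(0,1)$ bundle
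of an almost complex structure. A function $f$ obeys $D^{1,1}f(X)=0$ if and only
if $df$ annihilates $\Sigma$.

\subsection{Analytic coordinates}
Fix a point of ${\cal M}$. Choose coordinates $x=(x^{iA},x^{aA'})$ centered at it,
with $e=dx$ at $x=0$, and put
\be
q_0^\alpha(x)=(x^{iA}u^1_i,\;x^{aA'}v^1_a)\,,\qquad \alpha=(A,A')\,.
\ee
The direct statement in part (a) of the next proposition is the integrability of
the $S^2\times S^2$ family of \cite{RTW}. We give a short superspace proof.

\begin{prop}\lb{P1}
{\rm (a)} Given {\rm (\ref{cliff}a)}, condition {\rm (\ref{cliff}b)} holds if and
only if $\Sigma(u,v)$ is involutive for all $u,v$.

{\rm (b)} For a root multiplet there exist, near $x=0$ and for all harmonics,
smooth functions $q^\alpha(x,u,v)=(q^A,q^{A'})$ of charges $(1,0)$ and $(0,1)$
such that
\be
D^{1,1}q^\alpha(X,u,v)=0\,,\qquad q^\alpha=q_0^\alpha(x)+O(x^2)\,,\qquad
\widetilde{q^\alpha}=\Omega_{\alpha\beta}q^\beta\,. \lb{q}
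\ee
For each $u,v$ they are complex coordinates, and $D^{1,1}f(X)=0$ if and only if
$f$ is holomorphic in $q$.
\end{prop}

\begin{proof}
(a) Let $Y_j$ be a local basis of $\Sigma$. Then $D^{1,1}f(X)=\eta^jY_jf$, where
the $\eta^j$ are independent linear combinations of the $\psi^\mu$. Applying
$D^{1,1}$ again, we get
$$
0=(D^{1,1}\eta^j)\,Y_jf+\tfrac12\,\eta^j\eta^l\,[Y_j,Y_l]f\,.
$$
Off shell the $\eta^j$ are arbitrary. So $[Y_j,Y_l]f$ vanishes at any point where
all $Y_jf$ do, and $\Sigma$ is involutive. Conversely, take
$\lambda\propto(1,i\nu^r)$ with a real unit vector $\nu^r$. Then $\Sigma$ is the
image of $1+i\nu^rI_r$, i.e. the $(0,1)$ bundle of $\nu^rI_r$. Its involutivity
gives $\nu^r\nu^sN(I_r,I_s)=0$ for all $\nu$, which is (\ref{cliff}b).

(b) We use Nirenberg's theorem \cite{Nir}: if a complex distribution and its sum
with its conjugate are involutive and of constant rank, then it is locally
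spanned by $\partial/\partial\bar z$ and $\partial/\partial s$ in some
coordinates $(z,s,s')$, with $z$ complex and $s,s'$ real. Apply it to $\Sigma$ on
${\cal M}\times S^2\times S^2$. Over each of finitely many patches covering
$S^2\times S^2$ we obtain holomorphic coordinates near $x=0$ which depend
smoothly on the harmonics. A harmonic-dependent affine transformation brings them
to the form $q_0+O(x^2)$, and we assign them the charges of $q_0$.

Glue these functions by a partition of unity on $S^2\times S^2$. The partition
does not depend on $x$, so the first two properties in \p{q} are preserved. They
are also preserved by the involution $q\mapsto\Omega^{-1}\tilde q$, and averaging
over it gives the third property. Since $S^2\times S^2$ is compact, the inverse
function theorem applies in a neighbourhood of $x=0$ independent of the
harmonics, and its image contains a fixed ball.
\end{proof}

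\section{Nonlinear harmonic constraints}

\subsection{The general constraints}
Consider superfields $q^\alpha=(q^A,q^{A'})$ with the charges and the reality
property of Proposition \ref{P1}, subject to
\bea
&&\mbox{(a)}\;\;D^{1,1}q^\alpha=0\,,\nn
&&\mbox{(b)}\;\;D^{2,0}q^\alpha={\cal F}^{2,0\,\alpha}(q,u,v)\,,\quad
D^{0,2}q^\alpha={\cal F}^{0,2\,\alpha}(q,u,v)\,. \lb{main}
\eea
Only the three-theta analyticity is imposed, and each right-hand side may depend
on both sorts of superfields. We call the potentials
${\cal F}=({\cal F}^{2,0},{\cal F}^{0,2})$ {\it admissible} if they are
holomorphic in $q$ near $q=0$, are smooth in the harmonics, are of order
$O(q^2)$, respect the charges and the reality of $q$, and obey the flatness
condition
\be
\partial^{2,0}{\cal F}^{0,2\,\alpha}-\partial^{0,2}{\cal F}^{2,0\,\alpha}
+{\cal F}^{2,0\,\beta}\partial_\beta{\cal F}^{0,2\,\alpha}
-{\cal F}^{0,2\,\beta}\partial_\beta{\cal F}^{2,0\,\alpha}=0\,. \lb{flat}
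\ee
Here $\partial^{2,0}$ and $\partial^{0,2}$ act on the explicit harmonics
only.\footnote{Conditions of a similar kind arise for $(4,4)$ sigma models in
the $d{=}2$ biharmonic superspace \cite{I95}.}

\begin{thm}\lb{T1}
{\rm (a)} For any admissible potentials, the solutions of \p{main} near $q=0$
form a root multiplet with $4(n+m)$ bosons and $4(n+m)$ fermions.

{\rm (b)} Near any point of its target, every root multiplet arises in this way.
\end{thm}

We first solve the harmonic equations.

\begin{prop}\lb{P2}
Let $y$ be a finite set of unknown functions of $u,v$, each with both charges
$\geq-1$. Let ${\cal F}(y,u,v)=O(y^2)$ be holomorphic in $y$, be smooth in the
harmonics and obey \p{flat}. Then, for every small $y_0$ with $\db y_0=0$, the
system $\db y={\cal F}(y)$ has a unique small solution with $Py=y_0$. This
solution is smooth, is holomorphic in $y_0$, and equals $y_0+O(y_0^2)$.
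\end{prop}

\begin{proof}
By \p{green}, any solution satisfies
\be
y=y_0+G{\cal F}(y)\,. \lb{fix}
\ee
We measure smallness in the Sobolev space $H^4(S^2\times S^2)$, which is closed
under multiplication and consists of $C^1$ functions. Since ${\cal F}=O(y^2)$,
the right-hand side of \p{fix} is a holomorphic contraction of a small ball. So
\p{fix} has a unique small solution $y=y_0+O(y_0^2)$, holomorphic in $y_0$, and
$Py=y_0$.

It remains to show that $R:={\cal F}(y)-\db y$ vanishes. From \p{fix} and
\p{green},
$$
R^{2,0}=0\,,\qquad R^{0,2}=G_u\curl[{\cal F}(y)]\,.
$$
The chain rule and \p{flat} give
$\curl[{\cal F}(y)]=R^{0,2\,\beta}\partial_\beta{\cal F}^{2,0}$. Therefore
$\|R^{0,2}\|_{L^2}\leq{\rm const}\,|y_0|\,\|R^{0,2}\|_{L^2}$, and $R=0$ for small
$y_0$. Smoothness follows by elliptic regularity, because $\db$ is the
Cauchy-Riemann operator on $S^2\times S^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
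(a) By Proposition \ref{P2}, the small numerical solutions of (\ref{main}b) form
a family $q(x,u,v)$ labelled by the zero mode $Pq=q_0(x)$. For superfields,
\p{fix} fixes the nilpotent part uniquely as well. The general solution of
(\ref{main}b) is thus $q(X,u,v)$ with harmonic-independent superfields $X^\mu$.
By uniqueness, $q$ obeys the reality condition exactly when $X$ is real.

To analyze (\ref{main}a) we introduce a matrix bridge $M^\alpha{}_\beta(x,u,v)$ by
\be
\db M^\alpha{}_\beta=\partial_\gamma{\cal F}^\alpha\,M^\gamma{}_\beta\,,\qquad
PM=1\,. \lb{M}
\ee
Its entries have the charges $(0,0)$, $(1,-1)$ and $(-1,1)$. The joint system for
$y=(q,M)$ has a right-hand side $O(y^2)$, and its flatness condition consists of
\p{flat} and the $q$-derivative of \p{flat}. We apply Proposition \ref{P2} with
$PM$ a small multiple of $1$ and then rescale $M$, using the linearity of \p{M}.
This yields a unique $M=1+O(x)$, which respects the tilde conjugation.

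Differentiation of (\ref{main}b) shows that $\partial_\mu q$ satisfies the same
linear equation as $M$. Hence $\db(M^{-1}\partial_\mu q)=0$, and the charges imply
\be
M^{-1}\partial_\mu q=\left(e^{iA}_\mu(x)\,u^1_i\,,\;e^{aA'}_\mu(x)\,v^1_a\right)
\lb{viel}
\ee
with a real coframe $e=dx+O(x)$. Now (\ref{main}a) reads
$$
e^{iA}_\mu D^{kb}X^\mu\,u^1_iu^1_kv^1_b=0\,,\qquad
e^{aA'}_\mu D^{kb}X^\mu\,u^1_kv^1_av^1_b=0\,,
$$
which is \p{frame}. By \p{viel}, the corresponding $\Sigma(u,v)$ is the common
kernel of the $dq^\alpha$ and so is involutive. By Proposition \ref{P1}(a), the
multiplet is off-shell.

(b) Take the functions $q^\alpha$ of Proposition \ref{P1}(b). Since $\db$
commutes with $D^{1,1}$, both entries of $\db q^\alpha$ are holomorphic functions
of $q$. We define ${\cal F}^\alpha$ to be these functions. They are $O(q^2)$
because $\db q_0=0$, they inherit the reality of $q$, and \p{flat} is the identity
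$\curl\db q=0$. So they are admissible. The zero mode $Pq=q_0(x')$ defines new
real coordinates $x'=x+O(x^2)$. By uniqueness, in these coordinates $q$ is the
family constructed in part (a). The two multiplets therefore have the same
$\Sigma(u,v)$, and so the same constraints \p{frame}.
\end{proof}

\subsection{When the two sorts of multiplets separate}
The nonlinear multiplets of \cite{IN,DI} obey the closed set of constraints
\be
D^{1,1}q^A=D^{1,-1}q^A=0\,,\quad D^{2,0}q^A={\cal F}^{2,0\,A}(q^B,u)\,,\quad
D^{0,2}q^A=0\,, \lb{sep}
\ee
or its mirror image. We can now locate them inside the general class.

\begin{prop}\lb{P3}
Locally, the following are equivalent: {\rm (i)} the distribution $T_-$ is
integrable; {\rm (ii)} the $q^A$ can be chosen two-theta analytic,
$D^{1,-1}q^A=0$; {\rm (iii)} the $q^A$ can be chosen to obey \p{sep}. The mirror
statement holds for $T_+$ and $q^{A'}$. In particular, a root multiplet splits
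into independent ordinary and mirror multiplets if and only if both eigenbundles
of $\Pi$ are integrable.
\end{prop}

\begin{proof}
Let $v'$ be the antipode of $v$. A function is annihilated by both $D^{1,1}$ and
$D^{1,-1}$ if and only if it is a first integral of
$$
\Sigma(u,v)+\Sigma(u,v')=\Sigma_+(u)\oplus T_-^{\mathbb C}\,.
$$
Clearly (iii) implies (ii). If (ii) holds, the real and imaginary parts of the
$q^A$ at fixed harmonics are $4n$ independent first integrals of $T_-$, which
gives (i).

Assume (i). Then $\Sigma_+(u)\oplus T_-^{\mathbb C}$ is involutive. Indeed, the
brackets of $\Sigma_+(u)$ with itself and with $\Sigma_-(v)$ lie in
$\Sigma(u,v)$, those with $\Sigma_-(v')$ lie in $\Sigma(u,v')$, and
$[T_-,T_-]\subset T_-$. Repeating the proof of Proposition \ref{P1}(b) for this
distribution, we obtain $2n$ first integrals $q^A(x,u)$ obeying \p{q}. By
\p{alg2}, the $D^{2,0}q^A$ are again first integrals. They are thus holomorphic
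functions of the $q^B$, and (iii) follows.
\end{proof}

\section{Invariant actions}

Fix a root multiplet. Let ${\cal A}$ be the algebra of polynomials in $\psi$ and
in the time derivatives of $X$ and $\psi$, with smooth complex functions of $X$ as
coefficients. We grade it by the dimension, $[X]=0$, $[\psi]=\frac12$,
$[\partial_t]=1$, and write ${\cal A}_\Delta$ for the part of dimension $\Delta$.
The operator $\partial_t$ is injective on ${\cal A}_\Delta$ for $\Delta>0$, as one
sees by looking at the highest derivative present.

On component fields, supersymmetry acts as $D^{ia}$. A bosonic Lagrangian
$L\in{\cal A}_\Delta$ is therefore {\it invariant} if
\be
D^{ia}L=\partial_tJ^{ia}\,,\qquad J^{ia}\in{\cal A}_{\Delta-1/2}\,. \lb{inv}
\ee
For $\Delta=0$ this leaves only constants. The case $\Delta=1$ comprises the
Wess-Zumino (WZ) terms. The case $\Delta=2$ comprises the sigma models
\be
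S=-\frac12\int dt\,d\theta^0\left(ig_{\mu\nu}D_0X^\mu\dot X^\nu
+\frac1{3!}\,c_{\mu\nu\sigma}D_0X^\mu D_0X^\nu D_0X^\sigma\right), \lb{sigma}
\ee
whose invariance conditions define the CKT geometry \cite{Hull}. Real actions are
obtained below by taking real parts.

\begin{thm}\lb{T2}
For any root multiplet, the following holds near any point of the target.

{\rm (a)} Every invariant Lagrangian of dimension $\Delta\geq2$ satisfies
\be
\int dt\,L=\int\mu\,K\,,\qquad K\in{\cal A}_{\Delta-2}\,. \lb{K}
\ee
In particular, every invariant action \p{sigma} has a scalar potential $K(X)$.

{\rm (b)} Two functions $K(X)$ and $K'(X)$ give the same action if and only if
\be
K'-K=\int du\,dv\,\Lambda(q,u,v)\,, \lb{gauge}
\ee
with $\Lambda$ neutral and holomorphic in $q$.

{\rm (c)} Up to total derivatives, the invariant Lagrangians of dimension $1$ are
exactly
\be
L=-i\int du\,dv\,D^{-1,-1}D^{1,1}\,GV\,, \lb{WZ}
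\ee
where $V$ is a pair of type $(0,0)$, holomorphic in $q$, with
$\curl\,[V(q(X,u,v),u,v)]=0$.
\end{thm}

The proof rests on a Poincar\'e lemma for $D^{1,1}$ and on two identities for the
full superspace integral.

\subsection{Cohomology of $D^{1,1}$}
From now on, the coefficients in ${\cal A}$ may depend smoothly on the harmonics,
unless stated otherwise.

\begin{prop}\lb{P4}
Let $\Phi\in{\cal A}_\Delta$, $\Delta>0$, have the charges $(p,p')$ and obey
$D^{1,1}\Phi=0$. Then, in a smaller neighbourhood of $x=0$ and for all harmonics,
$\Phi=D^{1,1}\Psi$ with $\Psi\in{\cal A}_{\Delta-1/2}$ of charges $(p-1,p'-1)$.
\end{prop}

\begin{proof}
Let $\bar q$ be the ordinary complex conjugate of $q$, and put
$$
\eta=D^{1,1}\bar q\,,\qquad \chi=\frac1{2i}\,D^{-1,-1}q\,.
$$
By \p{frame}, the $\eta$ are invertible combinations of $\psi^{aA}v^1_a$ and
$\psi^{iA'}u^1_i$, and the $\chi$ are invertible combinations of
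$\psi^{aA}v^{-1}_a$ and $\psi^{iA'}u^{-1}_i$. So $q,\bar q,\eta,\chi$ and their
time derivatives can be taken as the independent variables in ${\cal A}$. With
$(j)$ denoting the $j$-th time derivative, \p{alg} gives
\be
D^{1,1}\bar q^{(j)}=\eta^{(j)}\,,\quad D^{1,1}\chi^{(j)}=q^{(j+1)}\,,\quad
D^{1,1}\eta^{(j)}=D^{1,1}q^{(j)}=0\,,\qquad j\geq0\,.
\ee
Define an odd derivation $h$ by $h\eta^{(j)}=\bar q^{(j)}$ and
$hq^{(j)}=\chi^{(j-1)}$ for $j\geq1$, and by zero on the remaining variables. Then
$\{D^{1,1},h\}$ counts the degree in all variables other than $q,\bar q,\eta$, and
it commutes with $D^{1,1}$. The part $\Phi_l$ of $\Phi$ of degree $l>0$ thus equals
$D^{1,1}(h\Phi_l/l)$.

The part $\Phi_0(q,\bar q,\eta)$ has degree $2\Delta>0$ in $\eta$. Under
$\eta\to d\bar q$ it becomes a $(0,2\Delta)$-form, and $D^{1,1}$ becomes the
Dolbeault operator. By the Dolbeault lemma (\cite{Hor}, Sect. 2.3), such a form,
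being closed on a polydisc, is exact on any smaller polydisc. The primitive is
built from Cauchy integrals, so it depends smoothly on the harmonics. We return to
the variables $X,\psi$ and project the resulting $\Psi$ on the charges
$(p-1,p'-1)$.
\end{proof}

\subsection{The full superspace integral}
From \p{alg} and \p{alg2} one finds
\be
[D^{2,0},D^4]=D^{1,-1}D^{-1,1}D^{1,1}D^{1,-1}=-2i\partial_tD^{1,1}D^{1,-1}\,,
\qquad [D^{0,2},D^4]=0\,. \lb{D4}
\ee
For a harmonic-independent $K$ define
\bea
&&B_K=\tfrac12\left(D^{1,1}D^{-1,-1}+D^{-1,1}D^{1,-1}\right)K\,,\qquad
C_K=(D^{1,-1}K,\;0)\,,\nn
&&L_K=\tfrac i2\,D^4K-\partial_tB_K\,. \lb{model}
\eea
Here $C_K$ is a pair of type $(-1,-1)$. By \p{alg2},
\be
\db B_K=D^{1,1}C_K\,,\qquad \curl C_K=-D^{1,1}K\,. \lb{chainK}
\ee
Together with \p{D4} this gives $\db L_K=0$. So $L_K$ does not depend on the
harmonics, and it is the component Lagrangian of $\frac i2\int\mu\,K$. Further,
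$$
D^{1,1}D^4K=-2i\partial_t\,D^{1,1}D^{-1,1}D^{1,-1}K\,,\qquad
D^{1,1}B_K=\tfrac12\,D^{1,1}D^{-1,1}D^{1,-1}K\,,
$$
whence
\be
D^{1,1}L_K=\partial_tD^{1,1}B_K\,. \lb{JK}
\ee

\subsection{Proof of Theorem \ref{T2}}
Let $L$ be invariant, $\Delta\geq1$, and put $J^{1,1}=J^{ia}u^1_iv^1_a$. From
\p{inv} and $(D^{1,1})^2=0$ we have $\partial_tD^{1,1}J^{1,1}=0$, and so
$D^{1,1}J^{1,1}=0$. Proposition \ref{P4} and $\db J^{1,1}=0$ then give a neutral
$B\in{\cal A}_{\Delta-1}$ with
\be
J^{1,1}=D^{1,1}B\,,\qquad D^{1,1}\db B=0\,. \lb{step1}
\ee

(a) For $\Delta\geq2$ the dimension of $\db B$ is positive. Hence
$\db B=D^{1,1}C$, where $C$ is a pair of type $(-1,-1)$ and of dimension
$\Delta-\frac32>0$. Next, $D^{1,1}\curl C=\curl\db B=0$. A third use of
Proposition \ref{P4} gives $\curl C=-D^{1,1}{\cal K}$ with a neutral
${\cal K}\in{\cal A}_{\Delta-2}$.

By \p{mean}, ${\cal K}=K+\curl g$ with $K$ independent of the harmonics. We replace
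$C$ by $C+D^{1,1}g$, which does not change $D^{1,1}C$, and obtain
\be
\db B=D^{1,1}C\,,\qquad \curl C=-D^{1,1}K\,. \lb{chain}
\ee
Now compare \p{chain} with \p{chainK}. The pair $C-C_K$ has zero curl and is of
type $(-1,-1)$, so $C-C_K=\db E$ by \p{green}. Then
$B_0:=B-B_K-D^{1,1}E$ is neutral and obeys $\db B_0=0$, i.e. it does not depend on
the harmonics. From \p{inv}, \p{step1} and \p{JK},
$$
D^{1,1}\left(L-L_K-\partial_tB_0\right)=\partial_tD^{1,1}(B-B_K-B_0)=0\,.
$$
The bracket on the left is harmonic-independent. It is therefore annihilated by
all four $D^{ia}$, hence by $\partial_t$, and so it vanishes. Thus
$L=L_K+\partial_tB_0$, which is \p{K} after absorbing the factor $i/2$ into $K$.

(b) By linearity, it suffices to find all $K(X)$ with vanishing action. Let
$K=\int du\,dv\,\Lambda$. By \p{mean}, $K-\Lambda$ is a curl, and by \p{D4} a curl
contributes only a total time derivative. Also $D^4\Lambda=0$, because $D^{1,1}$
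anticommutes with $D^{1,-1}$ and annihilates $\Lambda$. So the action vanishes.

Conversely, let $L_K=\partial_tB_0$ with a harmonic-independent $B_0$. By \p{JK},
$D^{1,1}(B_K-B_0)=0$, and so $B_K-B_0=D^{1,1}E$. Applying $\db$, we get
$D^{1,1}(C_K-\db E)=0$. The pair in brackets has dimension $\frac12$, so
$C_K-\db E=D^{1,1}g$ with $g$ of type $(-2,-2)$ and of dimension zero. Taking the
curl gives $D^{1,1}(K+\curl g)=0$. Hence $\Lambda:=K+\curl g$ is holomorphic in
$q$, and its harmonic integral is $K$.

(c) For $\Delta=1$, $B$ in \p{step1} is a function of $X,u,v$. The pair
$V:=\db B$ is holomorphic in $q$ and has zero curl. In the real basis, \p{inv}
implies
\be
D_\rho J_\tau+D_\tau J_\rho=2i\delta_{\rho\tau}L\,. \lb{DJ}
\ee
Since $\int du\,dv\,\bar\lambda^\rho\lambda^\tau=\frac14\delta^{\rho\tau}$, we get
$L=-i\int du\,dv\,D^{-1,-1}D^{1,1}B$. Here $B=GV+PB$, and the harmonic-independent
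term $PB$ contributes $\partial_tPB$. This gives \p{WZ}.

Conversely, take $V$ as in the theorem and put $J^{1,1}=D^{1,1}GV$. By \p{green},
$\db J^{1,1}=D^{1,1}V=0$, so $J^{1,1}=\lambda^\rho J_\rho$ with
harmonic-independent $J_\rho$. The equation $D^{1,1}J^{1,1}=0$ holds for all null
$\lambda$. It is thus equivalent to \p{DJ} for some $L$, and this $L$ is \p{WZ}.
For $\tau\neq\rho$ (no sum) we have
$$
iD_\rho L=D_\rho D_\tau J_\tau=-D_\tau D_\rho J_\tau=D_\tau D_\tau J_\rho
=i\partial_tJ_\rho\,,
$$
so $L$ is invariant. \qed

\medskip
Let us note some consequences.
\begin{itemize}
\item By \p{q}, the $X^\mu$ can be expressed locally through $q^\alpha$,
$D^{-2,0}q^A$ and $D^{0,-2}q^{A'}$. So every ${\cal N}{=}4$ CKT sigma model is
locally of the form
\be
S=\int\mu\,{\cal L}\left(q^A,D^{-2,0}q^A,q^{A'},D^{0,-2}q^{A'},u,v\right),
\ee
with $q$ subject to \p{main}. This is the action of \cite{IN}, with their
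constraints replaced by the general ones.

\item For $m=0$, Proposition \ref{P3} reduces \p{main} to \p{sep}. This proves the
local completeness of the construction of \cite{DI}, conjectured in \cite{FIS2}.
In this special case the existence of $K(X)$ is the theorem of \cite{BS}.

\item Every root multiplet locally admits a positive metric. Indeed, at a
critical point of $K$ the metric depends only on the Hessian of $K$ and on the
values of the $I_r$ at that point. If $K$ is the quadratic Lagrangian of the free
linear multiplets, the metric at $x=0$ is the free one.

\item Models of the type \p{X}, \p{sigma} with more than four supercharges, such as
the ${\cal N}{=}8$ models of \cite{GPS}, are in particular ${\cal N}{=}4$ models.
They too have a local scalar potential, whether or not their complex structures
are simultaneously integrable.
\end{itemize}

\section{An example of a model with inseparable multiplets}

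We now show that the mixing allowed by \p{main} cannot in general be removed. Take
$n=m=1$. We write $q$ for the ordinary doublet and $\hat q$ for the mirror one,
with $\widetilde{q^1}=-q^2$, $\widetilde{q^2}=q^1$ and likewise for $\hat q$.
Hats will always refer to the mirror sector. Put $W=q^1q^2$,
$\hat W=\hat q^1\hat q^2$, and impose
\bea
&&D^{1,1}q=0\,,\qquad D^{2,0}q=0\,,\qquad
D^{0,2}q=\hat\kappa\,\hat W\sigma_3\,q\,,\nn
&&D^{1,1}\hat q=0\,,\qquad D^{0,2}\hat q=0\,,\qquad
D^{2,0}\hat q=\kappa\,W\sigma_3\,\hat q\,, \lb{ex}
\eea
with real constants $\kappa,\hat\kappa$. The reality conditions are respected
because $\widetilde W=-W$, and similarly for $\hat W$. The flatness condition
\p{flat} holds because $W$ and $\hat W$ are invariant under both $\sigma_3$
rotations. For the same reason, $\kappa W$ and $\hat\kappa\hat W$ could be
replaced by functions of $(W,u)$ and of $(\hat W,v)$ with the same charges and
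reality. The couplings in \p{ex} are crossed versions of the Taub-NUT interaction
of \cite{GIOS}, and they are solved in the same way. For $\hat\kappa=0$ the
construction amounts to a twist by an Abelian instanton, familiar in hypercomplex
geometry \cite{Joyce1}.

\subsection{Solving the constraints}
Let $z^A=x^{iA}u^1_i$, and let $x^M$, $M=1,\dots,4$, be real coordinates with
$|x|^2=|z^1|^2+|z^2|^2$. The reality condition gives $D^{-2,0}z^1=-\bar z^2$ and
$D^{-2,0}z^2=\bar z^1$. Hence
\be
s:=\tfrac12D^{-2,0}(z^1z^2)=\tfrac12\,\bar z\sigma_3z\,,\qquad
D^{2,0}s=z^1z^2\,,\qquad D^{0,2}s=0\,.
\ee
The harmonic constraints in \p{ex} are solved by
\be
q=e^{\hat\kappa\hat s\sigma_3}\,z\,,\qquad \hat q=e^{\kappa s\sigma_3}\,\hat z\,.
\lb{sol}
\ee

Let $\xi=\xi^M\partial_M$ be the real vector field generating
$\delta z=i\sigma_3z$. It does not depend on the harmonics, and
$\xi_M\xi_M=|x|^2$. The dual one-form is
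$$
\omega=\xi_Mdx^M={\rm Im}\,(\bar z\sigma_3dz)\,,\qquad
\omega(\partial/\partial\bar z^A)=i\,\partial s/\partial\bar z^A\,.
$$
Introduce the real vector fields
\be
E_M=\partial_M+\kappa\,\xi_M\,\hat\xi\,,\qquad
\hat E_M=\hat\partial_M+\hat\kappa\,\hat\xi_M\,\xi\,. \lb{E}
\ee
The combinations
$\partial/\partial\bar z^A+i\kappa(\partial s/\partial\bar z^A)\,\hat\xi$ of the
$E_M$ annihilate $q$, since $\hat\xi\hat s=0$. They also annihilate $\hat q$, since
the two terms give $\pm\kappa(\partial s/\partial\bar z^A)\sigma_3\hat q$. The
mirror combinations of the $\hat E_M$ do the same, and together these vectors span
$\Sigma(u,v)$. Comparing with \p{Sigma}, we see that \p{E} is the frame dual to the
coframe in \p{frame}. The $I_r$ are constant in this frame, the $E_M$ span $T_+$,
and the $\hat E_M$ span $T_-$.

The determinant of the frame \p{E} is $1-\kappa\hat\kappa|x|^2|\hat x|^2$. From now
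on we take $\kappa\hat\kappa<0$. Then the $I_r$ are defined on all of
$\mathbb{R}^8$, and \p{cliff} holds everywhere by real analyticity.

From \p{E},
\be
[E_M,E_N]=\kappa\,(\partial_M\xi_N-\partial_N\xi_M)\,\hat\xi\,,\qquad
[\hat E_M,\hat E_N]=\hat\kappa\,(\hat\partial_M\hat\xi_N-\hat\partial_N\hat\xi_M)\,\xi\,.
\ee
The coefficients in brackets form nonzero constant matrices. A nonzero vector of
$T_+$ has a nonzero component along the $\partial_M$, so $\hat\xi\notin T_+$ for
$\hat x\neq0$. Likewise $\xi\notin T_-$ for $x\neq0$. Thus {\it neither $T_+$ nor
$T_-$ is integrable on any open set}.

By Proposition \ref{P3}, no change of variables separates the constraints \p{ex} or
makes either doublet two-theta analytic. The multiplet does not even contain a
${\bf (4,4,0)}$ submultiplet. Indeed, a submersion onto the target of such a
submultiplet would intertwine the $I_r$, and hence $\Pi$, so its fibres would be
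integral manifolds of $T_+$ or $T_-$. Finally, the $I_r$ are neither quaternionic
nor simultaneously integrable, so the potential theorems of \cite{MS,Hull,BS} do
not apply here.

\subsection{The action}
By Theorem \ref{T2}, all sigma models of this multiplet are locally given by
$\int\mu\,K(x,\hat x)$. Consider the simplest choice,
\be
S\propto\int\mu\left(|x|^2-|\hat x|^2\right), \lb{exS}
\ee
normalized so that at $\kappa=\hat\kappa=0$ it is the free action of \cite{IN},
with the bosonic part $\frac12(\dot x^2+\dot{\hat x}{}^2)$.

The metric can be found without a $\theta$-integration. The composite
$W=z^1z^2=w^{ik}u^1_iu^1_k$ obeys $D^{1,1}W=0$ and $\db W=0$ for all
$\kappa,\hat\kappa$. It is therefore a linear multiplet ${\bf (3,4,1)}$ \cite{IN},
with bosons $w^{ik}$ and an auxiliary field $F$. Since
$|x|^4\propto w^{ik}w_{ik}$, the first term in \p{exS} is, for $x\neq0$, an action
of this multiplet. On dimensional grounds, its bosonic part is, up to a total
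derivative, a quadratic form in $\dot w$ and $F$. The coefficients of this form
depend on $w$ but not on $\kappa,\hat\kappa$.

At $\psi=0$, both $\dot w$ and $F$ are fixed linear combinations of the quantities
$dw(\Gamma\dot X)$, where $\Gamma$ is $1$ or a product of the $I_r$. Now
$E_Mw=\partial_Mw$ and $\hat E_Mw=0$, and the $I_r$ are constant in the frame
\p{E}. So $\dot w$ and $F$ are given by their free expressions with $\dot x^M$
replaced by $e^M(\dot X)$, where $(e^M,\hat e^M)$ is the coframe dual to \p{E}. The
same argument applies to the mirror term. Hence $g=e^Me^M+\hat e^M\hat e^M$, and by
continuity this holds everywhere. Explicitly,
\bea
&&g=(dx^M-\xi^M\vartheta)^2+(d\hat x^M-\hat\xi^M\hat\vartheta)^2\,,\nn
&&\vartheta=\frac{\hat\kappa\,(\hat\omega-\kappa|\hat x|^2\omega)}
{1-\kappa\hat\kappa|x|^2|\hat x|^2}\,,\qquad
\hat\vartheta=\frac{\kappa\,(\omega-\hat\kappa|x|^2\hat\omega)}
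{1-\kappa\hat\kappa|x|^2|\hat x|^2}\,. \lb{metric}
\eea
This metric is smooth and positive on $\mathbb{R}^8$. It is also complete: by
\p{E}, the functions $|x|$ and $|\hat x|$ have gradients of unit length, so closed
bounded sets are compact.

The bosonic Hamiltonian is polynomial,
\be
H=\tfrac12\left(p_M+\kappa\,\hat\ell\,\xi_M\right)^2
+\tfrac12\left(\hat p_M+\hat\kappa\,\ell\,\hat\xi_M\right)^2\,,\qquad
\ell=\xi^Mp_M\,,\quad\hat\ell=\hat\xi^M\hat p_M\,,
\ee
and the angular momenta $\ell,\hat\ell$ are conserved. It describes two particles
in $\mathbb{R}^4$, each moving in a constant magnetic field proportional to the
angular momentum of the other.

\section{Conclusions and outlook}
We have shown that the bi-HSS gives a locally complete description of
${\cal N}{=}4$ mechanics with root multiplets. The multiplet is specified by a flat
pair of analytic potentials, and its sigma-model action by one scalar function
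defined up to \p{gauge}. The two-theta analytic subspaces suffice only when
$I_1I_2I_3$ is an integrable product structure. The model \p{ex}, \p{exS} shows
that this can fail in both sectors at once, even for a complete positive metric in
the lowest possible dimension.

Our results have three limitations. First, Theorems \ref{T1} and \ref{T2} are local
on the target. On overlaps the scalar potentials are related by \p{gauge}, and the
resulting analogue of the K\"ahler class remains to be studied. Second, unlike the
potential in \p{sep}, the pair ${\cal F}$ is not free. We have proved that \p{flat}
is necessary and sufficient and have exhibited solutions, but we have not found its
general solution. Third, multiplets with auxiliary fields were not considered. For
them the cohomology of $D^{1,1}$ has to be recomputed, after which the descent of
Sect. 4 can be repeated. It would also be interesting to gauge the isometries of
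the new models by the method of \cite{IN}, and to find which of them admit
superconformal or ${\cal N}{=}8$ extensions.

\begin{thebibliography}{99}

\bibitem{GPS} G.W. Gibbons, G. Papadopoulos, K.S. Stelle, {\it HKT and OKT
geometries on soliton black hole moduli spaces}, Nucl. Phys. B 508 (1997) 623,
hep-th/9706207.

\bibitem{root} S. Bellucci, S. Krivonos, A. Marrani, E. Orazi, {\it ``Root'' action
for N=4 supersymmetric mechanics theories}, Phys. Rev. D 73 (2006) 025011.

\bibitem{CP} R.A. Coles, G. Papadopoulos, {\it The geometry of the one-dimensional
supersymmetric non-linear sigma models}, Class. Quantum Grav. 7 (1990) 427.

\bibitem{Hull} C.M. Hull, {\it The geometry of supersymmetric quantum mechanics},
hep-th/9910028.

\bibitem{MS} J. Michelson, A. Strominger, {\it The geometry of (super)conformal
quantum mechanics}, Commun. Math. Phys. 213 (2000) 1.

\bibitem{BS} B. Banos, A. Swann, {\it Potentials for hyper-K\"ahler metrics with
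torsion}, Class. Quantum Grav. 21 (2004) 3127, math/0402366.

\bibitem{DI} F. Delduc, E. Ivanov, {\it N=4 mechanics of general (4,4,0)
multiplets}, Nucl. Phys. B 855 (2012) 815, arXiv:1107.1429.

\bibitem{book} A.S. Galperin, E.A. Ivanov, V.I. Ogievetsky, E.S. Sokatchev,
{\it Harmonic Superspace}, Cambridge University Press, 2001.

\bibitem{IL} E. Ivanov, O. Lechtenfeld, {\it N=4 supersymmetric mechanics in
harmonic superspace}, JHEP 0309 (2003) 073.

\bibitem{FIS2} S. Fedoruk, E. Ivanov, A. Smilga, {\it Generic HKT geometries in the
harmonic superspace approach}, arXiv:1802.09675.

\bibitem{IN} E. Ivanov, J. Niederle, {\it Biharmonic superspace for N=4 mechanics},
Phys. Rev. D 80 (2009) 065027, arXiv:0905.3770.

\bibitem{FIS1} S. Fedoruk, E. Ivanov, A. Smilga, {\it N=4 mechanics with diverse
(4,4,0) multiplets: explicit examples of HKT, CKT, and OKT geometries},
arXiv:1309.7253.

\bibitem{FS} S. Fedoruk, A. Smilga, {\it Bi-HKT and bi-K\"ahler supersymmetric sigma
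models}, arXiv:1512.07923.

\bibitem{FISid} S. Fedoruk, E. Ivanov, S. Sidorov, {\it N=4 supersymmetric
multiparticle systems based on indecomposable multiplets}, arXiv:2607.01107.

\bibitem{Joyce2} D. Joyce, {\it Manifolds with many complex structures}, Quart. J.
Math. 46 (1995) 169.

\bibitem{BDM} M.L. Barberis, I.G. Dotti Miatello, R.J. Miatello, {\it On certain
locally homogeneous Clifford manifolds}, Ann. Global Anal. Geom. 13 (1995) 289.

\bibitem{RTW} G. Ren, K. Tang, Q. Wu, {\it Rank-3 generalized Clifford manifold and
its twistor space}, arXiv:2603.09543.

\bibitem{HKLR} N.J. Hitchin, A. Karlhede, U. Lindstr\"om, M. Ro\v{c}ek,
{\it Hyperk\"ahler metrics and supersymmetry}, Commun. Math. Phys. 108 (1987) 535.

\bibitem{Kur} M. Kuranishi, {\it On the locally complete families of complex
analytic structures}, Ann. Math. 75 (1962) 536.

\bibitem{MovS} M.V. Movshev, A. Schwarz, {\it Supersymmetric deformations of
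maximally supersymmetric gauge theories}, arXiv:0910.0620.

\bibitem{BH} N. Berkovits, P.S. Howe, {\it The cohomology of superspace, pure
spinors and invariant integrals}, JHEP 0806 (2008) 046, arXiv:0803.3024.

\bibitem{Nir} L. Nirenberg, {\it A complex Frobenius theorem}, in: Seminars on
Analytic Functions, vol. 1, Institute for Advanced Study, Princeton, 1957, p. 172.

\bibitem{I95} E. Ivanov, {\it On the harmonic superspace geometry of (4,4)
supersymmetric sigma models with torsion}, hep-th/9502073.

\bibitem{Hor} L. H\"ormander, {\it An Introduction to Complex Analysis in Several
Variables}, 3rd ed., North-Holland, 1990.

\bibitem{GIOS} A. Galperin, E. Ivanov, V. Ogievetsky, E. Sokatchev,
{\it Hyper-K\"ahler metrics and harmonic superspace}, Commun. Math. Phys. 103
(1986) 515.

\bibitem{Joyce1} D. Joyce, {\it Compact hypercomplex and quaternionic manifolds},
J. Differential Geom. 35 (1992) 743.

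\end{thebibliography}

\end{document}
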